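\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\mathchardef\mhyph="2D
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\un}{\mathds{1}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title{A Harnack inequality for finite extensions of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malacarne and Neshveyev proved that the positive harmonic functions
of a generating random walk on a discrete quantum group are invariant
under every finite normal quantum subgroup. We give a short proof of
this theorem that uses only the order structure and treats bounded
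and unbounded functions at once. The same argument identifies the
Martin boundary with that of the quotient, without the representation
theorem for harmonic functions, and it also applies to C$^*$-tensor
categories.
\end{abstract}

\maketitle

\section*{Introduction}

Boundary theory for quantum random walks goes back to the work of
Biane~\cite{B} on duals of compact groups. For general discrete
quantum groups the Poisson boundary is due to Izumi~\cite{I} and the
Martin boundary to Neshveyev and Tuset~\cite{NT1}. Malacarne and
Neshveyev~\cite{MN} showed that, under natural assumptions, neither
boundary changes when a discrete quantum group $H$ is divided by a
finite normal quantum subgroup $G$. Their main theorem, from which
both statements follow, says that all positive harmonic functions on
$H$ are $G$-invariant.

The proof in \cite{MN}, the only one we know in this generality, has
two stages. First the Markov operator is split into two parts, one of
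which is a strict contraction on the kernel of the average $E$ over
$G$. This settles the bounded case. An unbounded harmonic function
$a\ge1$ is then replaced by the bounded element
$E(a)^{-1/2}aE(a)^{-1/2}$, and the contraction argument is repeated
for the Doob transform of the Markov operator by $E(a)$.

In this note we replace both stages by one step. There is $\delta>0$
such that all positive harmonic functions satisfy the Harnack
inequality $a\ge\delta E(a)$. Applied to $a-cE(a)$, this inequality
improves any bound $a\ge cE(a)$ with $c<1$. So $a\ge E(a)$, and since
the two sides have the same average, they are equal. No norm
estimate, Doob transform or distinction of cases is needed. Run modulo
finitely supported functions, the argument also gives the theorem on
Martin boundaries, which in \cite{MN} depends on the representation
theorem \cite[Theorem~3.3]{NT1}. The categorical theorem of \cite{MN}
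follows in the same way. We do not reprove the separate result on
actions of compact quantum groups \cite[Proposition~1.3]{MN}.

The ingredients are not new. The operator $E$, the averaging of
convolution powers and the comparison of the Haar state with other
states are taken from \cite{MN}. Applying a Harnack inequality to the
gap between a function and a lower bound for it is the classical way
to prove decay of oscillation, see e.g.~\cite{Mo}. Our argument can
also be viewed as an elementary substitute for the use of minimal
harmonic functions by Choquet and Deny~\cite{CD} and
Margulis~\cite{Ma}. What we add is the observation that $E(a)$ can
serve as the lower bound, so that nothing depends on commutativity or
boundedness.

\bigskip

\section{Invariance of positive harmonic functions}\label{sec:inv}

Let $H$ be a discrete quantum group~\cite{VD1}, with coproduct
$\Delta_H$ on
$\ell^\infty(H)=\ell^\infty\mhyph\bigoplus_{s\in I}B(H_s)$. The
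matrix blocks correspond to the irreducible representations $U_s$ of
the dual compact quantum group. By a \emph{function} on $H$ we mean
any element $a=(a_s)_s$ of $\prod_{s\in I}B(H_s)$. Functions are
ordered blockwise.

A normal state $\phi$ on $\ell^\infty(H)$ has the Markov operator
$P_\phi=(\phi\otimes\iota)\Delta_H$, and its convolution powers
$\phi^n$ satisfy $P_{\phi^n}=P_\phi^n$. The state is \emph{generating}
if $\vee_{n\ge1}\operatorname{supp}\phi^n=1$. A positive function $a$
is \emph{$P_\phi$-harmonic} if the series
$P_\phi(a)=\sum_sP_\phi(a_s)$ converges to $a$ in every block.

A finite quantum subgroup $G$ of $H$ is given by a normal
$*$-homomorphism $\pi$ of $\ell^\infty(H)$ onto a finite dimensional
algebra $\ell^\infty(G)$, intertwining the coproducts. It acts on
$\ell^\infty(H)$ by
$$
\alpha_l=(\pi\otimes\iota)\Delta_H\ \ \text{and}\ \
\alpha_r=(\iota\otimes\pi)\Delta_H.
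$$
The subgroup is \emph{normal} if these actions have the same fixed
point algebra~\cite{VV,KKS}. This algebra is denoted by
$\ell^\infty(H/G)$, and $\Delta_H$ restricts to its coproduct.

\begin{theorem}[{\cite[Theorem~1.1]{MN}}]\label{thm:inv}
Let $G$ be a finite normal quantum subgroup of a discrete quantum
group $H$, and let $\phi$ be a generating normal state on
$\ell^\infty(H)$. Then every positive $P_\phi$-harmonic function $a$
on $H$, bounded or not, is $G$-invariant: $\alpha_l(a)=1\otimes a$
and $\alpha_r(a)=a\otimes1$.
\end{theorem}

The case of bounded functions on ordinary groups is due to
Kaimanovich~\cite{Kai}. For such functions the finite normal subgroup
can even be replaced by the FC-hypercentre, see \cite{Go} and the
references there.

\begin{remark}\label{rem:unbounded}
Unbounded functions require no special care. Series of positive terms
can be rearranged, so identities and inequalities between sums and
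compositions of normal positive maps on $\ell^\infty(H)$ remain valid
on positive functions. Also, the component of $\Delta_H(x)$ in
$B(H_r)\otimes B(H_t)$ involves only the finitely many $x_s$ with
$U_s\subset U_r\otimes U_t$. As $G$ is finite, $\alpha_l$ and
$\alpha_r$ therefore extend to linear maps on all functions, and so
does the operator $E$ below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $h$ be the Haar state of $G$, which is faithful~\cite{VD2}. The
maps $(h\otimes\iota)\alpha_l$ and $(\iota\otimes h)\alpha_r$ are
conditional expectations onto $\ell^\infty(H/G)$. By coassociativity
they commute, so they are one and the same map
\begin{equation}\label{eq:E}
E=(h\pi\otimes\iota)\Delta_H=(\iota\otimes h\pi)\Delta_H.
\end{equation}
The second formula shows that $E$ commutes with $P_\phi$.

Let $p$ be the central projection such that
$\pi\colon p\ell^\infty(H)\to\ell^\infty(G)$ is an isomorphism. Since
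$\phi$ is generating and $p\ell^\infty(H)$ is finite dimensional, the
state $\psi=(\phi+\dots+\phi^m)/m$ is faithful on $p\ell^\infty(H)$
for some $m$. In finite dimensions a faithful positive functional
dominates a multiple of any state. So there are
$\delta,\kappa\in(0,1)$ with $\psi\ge\psi(p\,\cdot)\ge\delta h\pi$ and
$h\ge\kappa\eps$, where $\eps$ is the counit. By the first formula in
\eqref{eq:E},
\begin{equation}\label{eq:dom}
P_\psi(b)\ge\delta E(b)\ \ \text{and}\ \ E(b)\ge\kappa b\ \
\text{for all}\ \ b\ge0.
\end{equation}

Now let $a$ be positive and $P_\phi$-harmonic, and let $c$ be the
largest number in $[0,1]$ such that $a\ge cE(a)$. Since $E$ commutes
with $P_\phi$, the positive function $b=a-cE(a)$ is harmonic as well.
Hence
\begin{equation}\label{eq:key}
a-cE(a)=P_\psi(b)\ge\delta E(b)=\delta(1-c)E(a).
\end{equation}
By maximality of $c$, this forces $c=1$. Then $0\le\kappa b\le
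E(b)=0$. Thus $a=E(a)$, so $a$ is $G$-invariant.
\end{proof}

\bigskip

\section{Poisson and Martin boundaries}

We keep the notation of Section~\ref{sec:inv}. The \emph{Poisson
boundary} $H^\infty(H;\phi)$ is the space of bounded
$P_\phi$-harmonic elements, with the product $\lim_nP^n_\phi(xy)$
\cite{I}. It contains $1$ and is closed under adjoints, so it is
spanned by its positive elements. For generating $\phi$,
Theorem~\ref{thm:inv} therefore gives
$$
H^\infty(H;\phi)=H^\infty(H/G;\phi|_{\ell^\infty(H/G)}).
$$

For the Martin boundary we follow \cite{NT1}. Write $I_s$ for the unit
of $B(H_s)$, with $I_0$ corresponding to the counit, $d_s$ for the
quantum dimension of $U_s$, and
$\phi_s=d_s^{-1}\Tr_{B(H_s)}(\cdot\,\rho^{-1})$ for the normalized
quantum trace, $\rho$ being the Woronowicz character. A probability
measure $\mu$ on $I$ defines the state $\phi_\mu=\sum_s\mu(s)\phi_s$
and the operator $P_\mu=P_{\phi_\mu}$. Suppose $\mu$ is generating and
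transient, that is, $\phi_\mu$ is generating and
$G_\mu=\sum_{n\ge0}P_\mu^n$ is well defined as a map from the algebra
$c_c(H)$ of finitely supported functions to $\ell^\infty(H)$. Then
$G_\mu(I_0)$ is central and has no zeros, and the Martin kernel
$$
K_\mu(x)=G_\mu(I_0)^{-1}G_\mu(x)
$$
maps $c_c(H)$ into $\ell^\infty(H)$. The measure
$\check\mu(s)=\mu(\bar s)$ is again generating and transient. The
\emph{Martin boundary} $C(\partial H_{M,\mu})$ is the C$^*$-algebra
generated by the image of $K_{\check\mu}(c_c(H))$ in
$\ell^\infty(H)/c_0(H)$, where $c_0(H)$ is the norm closure of
$c_c(H)$.

\begin{theorem}[{\cite[Theorem~2.1]{MN}}]\label{thm:martin}
Let $G$ be a finite normal quantum subgroup of $H$, and let $\mu$ be a
finitely supported, generating and transient probability measure on
$I$. Define $\bar\mu$ by
$\phi_{\bar\mu}=\phi_\mu|_{\ell^\infty(H/G)}$. Then the inclusion
$\ell^\infty(H/G)\subset\ell^\infty(H)$ induces an isomorphism of
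$C(\partial(H/G)_{M,\bar\mu})$ onto $C(\partial H_{M,\mu})$.
\end{theorem}

The main point is the following asymptotic form of
Theorem~\ref{thm:inv}.

\begin{proposition}\label{prop:martin}
Under the same assumptions, $K_\mu(x)-K_\mu(E(x))\in c_0(H)$ for all
$x\in c_c(H)$.
\end{proposition}

\begin{proof}
Take $\psi,\delta,\kappa$ as in \eqref{eq:dom} for $\phi=\phi_\mu$.
The states $\phi_\mu$, $\psi$ and $h\pi$ are finitely supported, so by
Frobenius reciprocity $P_\mu$, $P_\psi$ and $E$ preserve $c_c(H)$.
Write $u\lesssim v$ if $u_s\le v_s$ for all but finitely many $s$. Any
positive map preserving $c_c(H)$ respects this relation, so
\eqref{eq:dom} holds with $\gtrsim$ in place of $\ge$ throughout.

We may assume $x\ge0$. Put $a=G_\mu(x)$, so that $E(a)=G_\mu(E(x))$.
As $a-P_\mu(a)=x$, both $a$ and $E(a)$ are fixed by $P_\mu$, hence by
$P_\psi$, modulo $c_c(H)$. The computation \eqref{eq:key} now shows
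that
$$
a\gtrsim cE(a)\ \ \text{implies}\ \ a\gtrsim(c+\delta(1-c))E(a).
$$
Starting from $c=0$, we get $b=a-(1-t)E(a)\gtrsim0$ for
$t=(1-\delta)^n$ and any $n$. Since also $\kappa b\lesssim
E(b)=tE(a)$, we have
$$
-tE(a)\lesssim a-E(a)\lesssim\kappa^{-1}tE(a).
$$
Dividing by the positive central function $G_\mu(I_0)$, we see that
$K_\mu(x)-K_\mu(E(x))$ has norm at most
$\kappa^{-1}t\|K_\mu(E(x))\|$ in $\ell^\infty(H)/c_0(H)$. It remains
to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
We begin with two routine compatibilities. First, $E(c_c(H))$ is a
weakly dense ideal in $\ell^\infty(H/G)$. It is contained in $c_c(H)$,
so each of its elements generates a finite dimensional ideal. Hence it
equals $c_c(H/G)$. It follows that
$c_0(H)\cap\ell^\infty(H/G)=c_0(H/G)$, so
$\ell^\infty(H/G)/c_0(H/G)$ embeds into $\ell^\infty(H)/c_0(H)$.

Second, the right Haar weight $\Psi=\sum_sd_s^2\phi_s$ satisfies
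$\Psi E=\Psi$ and restricts to a right Haar weight of $H/G$. With
$f=\sum_s\mu(s)d_s^{-2}I_s$ and $S$ the antipode, we have
$\phi_\mu=\Psi(f\,\cdot)$ and $\phi_{\check\mu}=\Psi(S(f)\,\cdot)$. On
$\ell^\infty(H/G)$ these states have the central densities $E(f)$ and
$E(S(f))=S(E(f))$, where we used that $S$ interchanges the two
formulas in \eqref{eq:E}. Thus $\bar\mu$ is well defined, and
$\phi_{\check\mu}$ restricts to $\phi_{\check{\bar\mu}}$. In
particular, the Green kernel of $\check{\bar\mu}$ is the restriction
of $G_{\check\mu}$.

The rest of the deduction follows \cite{MN}. Put $K=K_{\check\mu}$ and
$\bar K=K_{\check{\bar\mu}}$, and let $q\in c_c(H/G)$ be the
projection corresponding to the counit of $H/G$. Then
$K(y)=K(q)\bar K(y)$ for $y\in c_c(H/G)$. For all
$y\in\ell^\infty(H/G)$ we have $yE(I_0)=E(yI_0)=\eps(y)E(I_0)$, so
$E(I_0)=\lambda q$, and $\lambda>0$ by \eqref{eq:dom}. Applying
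Proposition~\ref{prop:martin} to $\check\mu$, we obtain, modulo
$c_0(H)$, first $\lambda K(q)\equiv K(I_0)=1$ and then
$$
K(x)\equiv K(E(x))=K(q)\bar K(E(x))\equiv\lambda^{-1}\bar K(E(x))\ \
\text{for all}\ \ x\in c_c(H).
$$
So $K(c_c(H))$ and $\bar K(c_c(H/G))$ have the same image in
$\ell^\infty(H)/c_0(H)$.
\end{proof}

\bigskip

\section{The categorical version}

Let $\CC$ be a strict rigid C$^*$-tensor category with simple unit,
closed under subobjects and finite direct sums~\cite{NT}. Choose
representatives $U_s$, $s\in\Irr(\CC)$, of the simple objects. Let
$d_s=d(U_s)$ be their dimensions and $m^t_{sr}$ be the multiplicity of
$U_t$ in $U_s\otimes U_r$.

Fix an object $U$. The role of functions is now played by the natural
transformations $\eta=(\eta_X)_X$ of the functor $\iota\otimes U$ to
itself. Following Neshveyev and Yamashita~\cite{NY}, put
$$
P_s(\eta)_X=d_s^{-1}(\Tr_{U_s}\otimes\iota)(\eta_{U_s\otimes X})\ \
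\text{and}\ \ P_\mu=\sum_s\mu(s)P_s,
$$
where $\Tr_{U_s}\otimes\iota$ is the partial categorical trace, which
is positive and faithful, and $\mu$ is a probability measure on
$\Irr(\CC)$. The operators $P_s$ are defined on all natural
transformations, and for positive $\eta$ the equation
$P_\mu(\eta)=\eta$ is understood componentwise. We have
$P_\mu P_\nu=P_{\nu*\mu}$, where convolution is determined by
$(\delta_s*\delta_r)(t)=m^t_{sr}d_t/(d_sd_r)$. The measure $\mu$ is
\emph{generating} if every point is charged by some $\mu^n$, $n\ge1$.

An object is \emph{trivial} if it is a direct sum of copies of $\un$.
A \emph{normal} subcategory $\CC'\subset\CC$ is the kernel in an exact
sequence of unitary tensor functors
$\CC'\to\CC\xrightarrow{F}\CC''$, see \cite{BN,MN}. We need only two
parts of this definition. The objects of $\CC'$ are exactly those with
trivial image under $F$, and for every $Z\in\CC$ the largest trivial
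subobject of $F(Z)$ is the image of a subobject of $Z$.

\begin{theorem}[{\cite[Theorem~3.1]{MN}}]\label{thm:cat}
Let $\CC'\subset\CC$ be a normal subcategory with $\Irr(\CC')$ finite,
and let $\mu$ be a generating probability measure on $\Irr(\CC)$. Then
every positive natural transformation $\eta$ with $P_\mu(\eta)=\eta$,
bounded or not, is $\CC'$-invariant:
$\eta_{X\otimes Y}=\iota_X\otimes\eta_Y$ for all $X\in\CC'$ and
$Y\in\CC$.
\end{theorem}

As in \cite{MN}, the Haar state is replaced by the measure
$h(s)=d_s^2/D$ on $\Irr(\CC')$, where
$D=\sum_{s\in\Irr(\CC')}d_s^2$. Put $E=P_h$. Since the unit object
contributes the identity operator, $E(\eta)\ge D^{-1}\eta$ for
$\eta\ge0$. The other properties of $E$ that we need appear in
\cite{MN}, where they are derived from results of \cite{BN} and
\cite{NY}. We check them directly.

\begin{lemma}\label{lem:cat}
\begin{enumerate}
\item[(i)] $E$ commutes with every $P_r$, and $P_rE=E$ for
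$r\in\Irr(\CC')$. In particular, $E^2=E$.
\item[(ii)] If $\eta=\eta^*$ and $E(\eta)=\eta$, then $\eta$ is
$\CC'$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $X\in\CC'$ write $F(X)\cong\un^{n(X)}$. Both $n$ and $d$ are
positive characters of the fusion ring of $\CC'$, which has finite
rank, so $n=d$ by the Perron--Frobenius theorem. If
$s\notin\Irr(\CC')$, then $F(U_s)$ contains no copy of $\un$ by
normality. Therefore
$$
\dim\CC''(\un,F(Z))=\sum_{s\in\Irr(\CC')}d_s\dim\CC(U_s,Z)\ \
\text{for all}\ \ Z\in\CC.
$$
Taking $Z=U_t\otimes\bar U_r$ and $Z=\bar U_r\otimes U_t$ and using
Frobenius reciprocity, we get
$$
(h*\delta_r)(t)=\frac{d_t}{Dd_r}\dim\CC''(F(U_r),F(U_t))
=(\delta_r*h)(t).
$$
For $r\in\Irr(\CC')$ we have $F(U_r)\cong\un^{d_r}$, and the middle
expression equals $h(t)$.

(ii) By (i), $P_s(\eta)=\eta$ for $s\in\Irr(\CC')$. For such $s$ put
$\xi_{s,Y}=\eta_{U_s\otimes Y}-\iota\otimes\eta_Y$. Expanding the
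square, we find that
$d_s^{-1}(\Tr_{U_s}\otimes\iota)(\xi_{s,Y}^2)=P_s(\eta^2)_Y-\eta_Y^2$.
Thus $\zeta=E(\eta^2)-\eta^2$ has the components
$$
\zeta_Y=\sum_sh(s)d_s^{-1}(\Tr_{U_s}\otimes\iota)(\xi_{s,Y}^2)\ge0.
$$
As $E(\zeta)=0$, we have $\zeta=0$, and so all $\xi_{s,Y}$ vanish.
This proves invariance for simple $X\in\CC'$, and the general case
follows by naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
For some $m$ the measure $\nu=(\mu+\dots+\mu^m)/m$ charges every point
of $\Irr(\CC')$, so $\nu\ge\delta h$ for some $\delta\in(0,1)$. Then
\eqref{eq:dom} holds with $P_\nu$ in place of $P_\psi$ and
$\kappa=D^{-1}$. By Lemma~\ref{lem:cat}(i), $E$ is an idempotent
commuting with $P_\mu$. The last paragraph of the proof of
Theorem~\ref{thm:inv} uses nothing else, so it gives $\eta=E(\eta)$.
Lemma~\ref{lem:cat}(ii) completes the proof.
\end{proof}

\bigskip

\end{document}
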